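\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\coAlg}{\mathsf{coAlg}}
\newcommand{\Adic}{\mathsf{Adic}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
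\DeclareMathOperator{\cof}{cof}

\title[Derived Koszul duality in the connective range]{Derived Koszul duality for connective structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\capO$ be a $(-1)$-connected operad of spectra and let $\K$ be the comonad associated to topological Quillen homology (or $\TQ$-homology). Ching and Harper proved that $0$-connected $\capO$-algebras are equivalent to $0$-connected $\K$-coalgebras. We extend this duality to all $(-1)$-connected $\K$-coalgebras, with no finiteness or completeness hypothesis: they are equivalent to algebras over the $\TQ$-completed free algebra monad. We prove that $\TQ$-homology identifies them with compatible towers of algebras over the truncations of $\capO$ if and only if the connectivity of the bar construction of $\capO$ tends to infinity with the arity.

For such operads this gives a form of the Francis-Gaitsgory conjecture that holds throughout the connective range, and it shows that nilpotent connective algebras are $\TQ$-complete. For $\EE_d$ algebras with $2\leq d\leq\infty$, the original adjunction is an equivalence onto all connective coalgebras with finitely generated $\pi_0$. The range cannot be lowered: for associative algebras over a field we construct a $\K$-coalgebra, concentrated in degrees $-1$ and $0$, that cannot be built by colimits from the $\TQ$-homology of algebras.
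\end{abstract}

\maketitle

\section{Introduction}

A simply connected space can be rebuilt from its homology and the co-operations that homology carries. In the presence of a fundamental group this remains true for nilpotent spaces, while for a general space homology sees only a tower of nilpotent approximations (Bousfield-Kan \cite{BK}, Dror \cite{Dror_pro}). For structured ring spectra, the analog of the simply connected case is the derived Koszul duality theorem of Ching-Harper \cite{CH}, which settles the $0$-connected case of a conjecture of Francis-Gaitsgory \cite[3.4.5]{FG}.

This paper treats the next case, in which $\pi_0$ is arbitrary. The conjecture as originally stated is false (Heuts \cite{Heuts}). We show that there is nevertheless a duality which accounts for every $(-1)$-connected coalgebra, and that it breaks down one degree lower.

\subsection{Topological Quillen homology}
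We first fix the setting.

\begin{assumption}
Throughout, $\capR$ is a $(-1)$-connected commutative ring spectrum and $\capO$ is an operad in $\capR$-modules such that $\capO[0]=*$ and each $\capO[r]$ is $(-1)$-connected. We work in the underlying $\infty$-categories. In particular, all limits, colimits, smash products, and composition products are derived.
\end{assumption}

A spectrum is \emph{$k$-connective} if its homotopy groups vanish in degrees below $k$. \emph{Connective} means $0$-connective, that is, $(-1)$-connected, and a superscript $\cn$ denotes the full subcategory of connective objects.

Let $\tau_n\capO$ be the quotient of $\capO$ by the operations of arity greater than $n$, and put $J:=\tau_1\capO$. Thus $\Alg_J$ is the stable $\infty$-category of left $\capO[1]$-modules. The operad maps $J\to\capO\to J$ give the free algebra functor $F:=\capO\circ_J(-)$, the \emph{$\TQ$-homology} functor $Q:=J\circ_\capO(-)$, and the trivial algebra functor $U$, which is right adjoint to $Q$. The comonad $\K:=QU$ on $\Alg_J$ is given by
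\[
  \K V\simeq B\circ_J V,\qquad B:=J\circ_\capO J.
\]
The functor $Q$ lifts to $\K$-coalgebras, and the lift is the left adjoint in the \emph{fundamental adjunction}
\begin{equation}\label{eq:fundamental}
  \Qbar\colon\Alg_\capO\rightleftarrows\coAlg_\K\colon P,
  \qquad PY:=\holim\nolimits_\Delta C(Y).
\end{equation}
Here $C(Y)^n=U\K^nY$ is the cosimplicial cobar construction. The unit is the \emph{$\TQ$-completion} map $X\to X^\wedge_\TQ$, and $X$ is \emph{$\TQ$-complete} if this map is an equivalence. Trivial algebras are $\TQ$-complete, since their resolutions are split. We call $\Qbar FV$ the \emph{trivial coalgebra} on $V$.

\subsection{Earlier work on the Francis-Gaitsgory conjecture}
The conjecture predicts that \eqref{eq:fundamental} identifies $\coAlg_\K$ with the full subcategory of homotopy pro-nilpotent $\capO$-algebras. The main theorem of Ching-Harper \cite{CH} says that \eqref{eq:fundamental} is an equivalence on $0$-connected objects. Brantner-Mathew \cite{BM} prove a version with nonzero $\pi_0$ under finiteness hypotheses; for $\EE_\infty$ algebras over a field, it matches complete local Noetherian algebras with connective coalgebras of finite type.

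The strongest general result is due to Heuts \cite[2.1]{Heuts}. He works with a variant of $\coAlg_\K$ in which conilpotence is not imposed, and shows that Koszul duality is an equivalence between nilcomplete algebras and conilcomplete coalgebras, and on no larger subcategories. This leaves two problems. One is to recognize the complete objects. The other is to say what the remaining coalgebras correspond to; these include some trivial coalgebras concentrated in degree $0$ (Remark \ref{rem:series}). We solve the second problem for connective $\K$-coalgebras, and then apply the solution to the first.

\subsection{Towers of nilpotent algebras}
The \emph{homotopy completion tower} of Harper-Hess \cite{HH} consists of the algebras $t_nX:=\tau_n\capO\circ_\capO X$. An algebra is \emph{homotopy complete} (or nilcomplete) if $X\to\holim_nt_nX$ is an equivalence. We will keep the tower itself, together with its structure.

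\begin{defn}
The $\infty$-category of \emph{adic $\capO$-algebras} is the limit
\[
  \Adic_\capO:=\lim\bigl(\Alg^\cn_{\tau_1\capO}\leftarrow\Alg^\cn_{\tau_2\capO}\leftarrow\Alg^\cn_{\tau_3\capO}\leftarrow\cdots\bigr)
\]
along the left adjoint change of operads functors. An object $X_\bullet$ consists of connective $\tau_n\capO$-algebras $X_n$ and equivalences $\tau_n\capO\circ_{\tau_{n+1}\capO}X_{n+1}\simeq X_n$. The homotopy completion tower defines a functor $t\colon\Alg_\capO^\cn\to\Adic_\capO$.
\end{defn}

\begin{defn}
The operad $\capO$ is \emph{tame} if, for each $k$, the spectrum $B[r]$ is $k$-connective for all but finitely many $r$.
\end{defn}

The non-unital $\EE_d$ operads are tame for $1\leq d\leq\infty$ (Proposition \ref{prop:Ed_tame}). So is a binary Koszul operad of vector spaces, such as the Lie operad, because $B[r]$ is then concentrated in degree $r-1$.

\subsection{The main result}
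Let $\widehat\OO$ be the monad on $\Alg_J$ associated to the left adjoint $\Qbar F$. Its value $\widehat\OO V=(FV)^\wedge_\TQ$ is the $\TQ$-completed free algebra on $V$.

\begin{thm}\label{MainTheorem}
Let $\capR$ and $\capO$ be $(-1)$-connected, with $\capO[0]=*$.
\begin{itemize}
\item[(a)] The functor $P$ restricts to a functor $\coAlg_\K^\cn\to\Alg_\capO^\cn$ that detects equivalences and preserves geometric realizations. It induces an equivalence
\[
  \coAlg_\K^\cn\xrightarrow{\ \simeq\ }\Alg_{\widehat\OO}(\Alg_J^\cn)
\]
between all connective $\K$-coalgebras and all connective $\widehat\OO$-algebras.
\item[(b)] The following conditions are equivalent:
\begin{itemize}
\item[(i)] the operad $\capO$ is tame;
\item[(ii)] every connective trivial $\capO$-algebra is homotopy complete;
\item[(iii)] there is an equivalence $\Adic_\capO\simeq\coAlg_\K^\cn$ under which $t$ corresponds to $\Qbar$.
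\end{itemize}
When they hold, the coalgebra $Y$ corresponding to $X_\bullet$ has underlying module $X_1$ and satisfies $PY\simeq\holim_nX_n$. In particular, $\widehat\OO V\simeq\prod_{r\geq1}\capO[r]\circ_JV$ for connective $V$.
\end{itemize}
\end{thm}

Part (a) has the same hypotheses on $\capR$ and $\capO$ as the theorem of Ching-Harper, and it restricts to their theorem on $0$-connected objects (Remark \ref{rem:recover}). Part (b) says that, for tame operads, the Francis-Gaitsgory conjecture is true in the connective range if a pro-nilpotent algebra is taken to be a compatible tower of nilpotent algebras.

\begin{rem}\label{rem:series}
Some change on the algebra side is unavoidable; compare the counterexample in Heuts \cite{Heuts}. Let $\capO$ be the commutative operad over $\mathbb{Q}$, and let $V$ have basis $x_2,x_3,\dots$ in degree $0$. The counit of \eqref{eq:fundamental} at the trivial coalgebra on $V$ is given on $\pi_0$ by $I/I^2\to V$, where $I=\prod_{r\geq1}\mathrm{Sym}^rV$. The series $f=\sum_rx_r^r$ maps to zero. If $f=\sum_{j=1}^mg_jh_j$ with $g_j,h_j\in I$, then differentiating shows that every $x_r^{r-1}$ lies in the ideal generated by these $2m$ elements. Setting all but $2m+1$ variables to zero contradicts Krull's height theorem. So the counit is not an equivalence.
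\end{rem}

\begin{rem}
Algebras over a completed free algebra monad appear in the differential graded work of Le Grignou-Lejay \cite{LGL} and Petersen-Roca i Lucio-Yalin \cite{PRY}. The latter authors work over a field, with finiteness assumptions on the operad, and identify this monad with the one coming from primitives of non-conilpotent coalgebras. The tower of categories $\Alg_{\tau_n\capO}$ is studied by Heuts \cite{Heuts_Goodwillie, Heuts}. Condition (ii) is the connective form of his \emph{good completion} property, under which he shows that $\TQ$-completion agrees with homotopy completion. An operad without good completion is constructed in \cite{PRY}. Theorem \ref{MainTheorem}(b) gives an exact criterion in the connective range.
\end{rem}

\subsection{Corollaries of the main result}

\begin{thm}[Characterization theorem]\label{thm:characterization}
Let $Y$ be a connective $\K$-coalgebra.
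\begin{itemize}
\item[(a)] $Y$ is the realization of a simplicial $\K$-coalgebra whose terms are trivial.
\item[(b)] The counit $\Qbar PY\to Y$ is an equivalence if and only if $PY$ is $\TQ$-complete.
\end{itemize}
\end{thm}

The next two theorems describe classes of algebras on which the adjunction \eqref{eq:fundamental} itself is an equivalence.

\begin{defn}\label{defn:nilpotent}
Let $X$ be a connective $\capO$-algebra. Elements $\theta\in\pi_0\capO[r]$ and $a_2,\dots,a_r\in\pi_0X$, with $r\geq2$, determine a \emph{multiplication operator} $\theta(-,a_2,\dots,a_r)$ on each $\pi_kX$. If these operators act on an abelian group $G$, let $\mm G$ be the subgroup generated by their images. We say that $X$ is \emph{nilpotent} if for each $k$ there is a $j$ with $\mm^j\pi_kX=0$.
\end{defn}

Every $0$-connected algebra is nilpotent. So is every connective $\tau_n\capO$-algebra, since a composite of $n$ multiplication operators comes from an operation of arity greater than $n$.

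\begin{thm}[Nilpotent completion theorem]\label{thm:nilpotent}
Let $\capO$ be tame.
\begin{itemize}
\item[(a)] Every nilpotent connective $\capO$-algebra is $\TQ$-complete. The adjunction \eqref{eq:fundamental} restricts to an equivalence between these algebras and the connective $\K$-coalgebras $Y$ for which $PY$ is nilpotent.
\item[(b)] If $\capR$, $\capO$, and a connective $\capO$-algebra $X$ have countable homotopy groups, then $X$ is $\TQ$-complete if and only if it is nilpotent.
\end{itemize}
\end{thm}

It was known that $\tau_n\capO$-algebras are retracts of their $\TQ$-completions (Ching-Harper \cite{CH_nil}) and are $\TQ$-local (Zhang \cite{Zhang}), and that fibers of maps between $0$-connected algebras are $\TQ$-complete (Schonsheck \cite{Schonsheck}). For Koszul operads in characteristic zero, homotopy completeness of non-negatively graded nilpotent differential graded algebras is due to Campos, Petersen, Robert-Nicoud, and Wierstra \cite[Section 5]{CPRW}.

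\begin{thm}[Koszul duality for $\EE_d$ algebras]\label{thm:Ed}
Let $\capO$ be the non-unital $\EE_d$ operad in $\capR$-modules, where $2\leq d\leq\infty$. The adjunction \eqref{eq:fundamental} restricts to an equivalence between the following full subcategories:
\begin{itemize}
\item[(i)] connective $\capO$-algebras $X$ such that $I=\pi_0X$ is a finitely generated ideal of $\pi_0(\capR\vee X)$ and each $\pi_kX$ is derived $I$-complete;
\item[(ii)] connective $\K$-coalgebras $Y$ such that $\pi_0Y$ is finitely generated over $\pi_0\capR$.
\end{itemize}
\end{thm}

The case $\pi_0=0$ is the theorem of Ching-Harper for these operads. In comparison with Brantner-Mathew \cite{BM}, there is no Noetherian hypothesis and no finiteness condition in positive degrees.

\subsection{Sharpness of the hypotheses}
The following theorem shows that connectivity cannot be weakened in Theorem \ref{MainTheorem}, and that tameness cannot be dropped from Theorem \ref{thm:nilpotent}.

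\begin{thm}\label{thm:sharp}
Let $\capR$ be a field $\Bbbk$.
\begin{itemize}
\item[(a)] Let $\capO$ be the non-unital associative operad. There is a $\K$-coalgebra with underlying module $\Sigma^{-1}\Bbbk\vee\Bbbk$ that is not in the closure under colimits of the coalgebras $\Qbar X$, where $X$ ranges over all $\capO$-algebras, connective or not.
\item[(b)] There are an operad $\capO$ of vector spaces and a two-dimensional $\tau_2\capO$-algebra, concentrated in degree $0$, that is not $\TQ$-complete as an $\capO$-algebra.
\end{itemize}
\end{thm}

Heuts \cite{Heuts} shows that the full faithfulness predicted by Francis-Gaitsgory fails. Part (a) shows that the predicted essential surjectivity fails as well, and part (b) shows that the unit can fail to be an equivalence even on a finite-dimensional nilpotent algebra.

\subsection{Organization of the paper}
Section \ref{sec:outline} reduces Theorems \ref{MainTheorem}, \ref{thm:characterization}, and \ref{thm:nilpotent} to six propositions. Three of them are connectivity estimates, proved in Section \ref{sec:estimates}. The other three concern the homotopy completion tower and are proved in Section \ref{sec:completion}. Section \ref{sec:Ed} treats $\EE_d$ algebras, and Section \ref{sec:examples} constructs the counterexamples.

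\section{Outline of the argument}\label{sec:outline}

The proof in \cite{CH} commutes $Q$ past a homotopy limit, which is impossible in our range by Remark \ref{rem:series}. We instead commute $P$ past geometric realizations. For this it is enough that the layers of the cobar tower be connective; their connectivity need not grow.

\subsection{Homotopical analysis of the right adjoints}
Write $\Tot_n$ for $\holim_{\Delta^{\leq n}}$. The three propositions of this subsection are proved in Section \ref{sec:estimates}.

\begin{prop}\label{prop:layers}\
\begin{itemize}
\item[(a)] For $n\geq1$ there is a connective $J$-bimodule $L^n$ such that the fiber of $\Tot_nC(Y)\to\Tot_{n-1}C(Y)$ is $L^n\circ_JY$, naturally in the $\K$-coalgebra $Y$.
\item[(b)] For $n\geq2$ the fiber of $X_n\to X_{n-1}$ is $\capO[n]\circ_JX_1$, naturally in the adic algebra $X_\bullet$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:tower}
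Let $\mathsf{Z}$ be an $\infty$-category with geometric realizations, and let $G$ be the limit of a tower $\{G_n\}_{n\geq0}$ of functors $\mathsf{Z}\to\Alg_J$. Assume that $G_0$ takes connective values and preserves realizations. Assume also that each $\fib(G_n\to G_{n-1})$ has the form $L^n\circ_JG_0$ for a connective $J$-bimodule $L^n$. Then:
\begin{itemize}
\item[(a)] $G$ takes connective values, and $\pi_0G\to\pi_0G_0$ is surjective;
\item[(b)] for a map $f$ in $\mathsf{Z}$ and $k\geq0$, the cofiber of $Gf$ is $k$-connective if and only if the cofiber of $G_0f$ is $k$-connective;
\item[(c)] $G$ preserves realizations.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{MainTheorem}(a)]
The forgetful functor $\coAlg_\K^\cn\to\Alg_J^\cn$ detects equivalences and creates colimits. By Proposition \ref{prop:layers}(a), Proposition \ref{prop:tower} applies to $G_n=\Tot_nC$. Hence $P$, regarded as a functor to $\Alg_J$, takes connective values on $\coAlg_\K^\cn$, detects equivalences, and preserves realizations. Equivalences and realizations of $\capO$-algebras are determined in $\Alg_J$, so the first assertion follows. The functor $\coAlg_\K^\cn\to\Alg_J^\cn$ given by $P$ has left adjoint $\Qbar F$, and it is monadic by the Barr-Beck theorem \cite[4.7.3.5]{HA}.
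\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
An algebra over a monad is the realization of its resolution by free algebras, and free $\widehat\OO$-algebras correspond to trivial coalgebras. This gives (a). Let $\varepsilon\colon\Qbar PY\to Y$ be the counit, a map of connective coalgebras. Then $P\varepsilon$ is left inverse to the $\TQ$-completion map of $PY$. Since $P$ detects equivalences, (b) follows.
\end{proof}

The next proposition is a form of the coface cube estimate of Ching-Harper \cite[Section 7]{CH}.

\begin{prop}\label{prop:coface}
For $n\geq0$ the fiber of $X\to\Tot_nC(\Qbar X)$ is naturally equivalent to $\Phi_n\circ_\capO X$, where $\Phi_n$ is a connective right $\capO$-module concentrated in arities at least $n+2$.
\end{prop}

\begin{rem}\label{rem:recover}
If $X$ is $1$-connective, then this fiber is $(n+2)$-connective, so $X$ is $\TQ$-complete. In particular, $\widehat\OO V\simeq FV$ for $1$-connective $V$. By Proposition \ref{prop:tower}(b), applied to $*\to Y$, a connective coalgebra $Y$ is $1$-connective if and only if $PY$ is. Thus Theorem \ref{MainTheorem}(a) restricts to the main theorem of \cite{CH}.
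\end{rem}

\subsection{Convergence of the homotopy completion tower}
A tower $\{H_n\}$ of abelian groups is \emph{pro-zero} if for each $n$ some map $H_m\to H_n$ is zero. A tower of spectra is \emph{pro-null} if each of its towers of homotopy groups is pro-zero. A map of towers is a \emph{pro-equivalence} if its cofiber is pro-null; it then induces an equivalence on homotopy limits. We regard single objects as constant towers. The three propositions of this subsection are proved in Section \ref{sec:completion}.

\begin{prop}\label{prop:proTQ}
If $\capO$ is tame and $X$ is a connective $\capO$-algebra, then $QX\to\{Qt_nX\}$ is a pro-equivalence.
\end{prop}

The following is a version for towers of algebras of Dror's generalized Whitehead theorem \cite{Dror_Whitehead}.

\begin{prop}\label{prop:Whitehead}
Let $\capO$ be tame and let $X\to\{X_n\}$ be a map to a tower of $\capO$-algebras. Assume that $X$ and each $X_n$ are connective and nilpotent, and that each $\pi_0X\to\pi_0X_n$ is surjective. If $QX\to\{QX_n\}$ is a pro-equivalence, then so is $X\to\{X_n\}$.
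\end{prop}

\begin{thm}\label{thm:convergence}
If $\capO$ is tame and $X$ is a nilpotent connective $\capO$-algebra, then $X\to\{t_nX\}$ is a pro-equivalence. In particular, $X$ is homotopy complete.
\end{thm}

\begin{proof}
Each $t_nX$ is nilpotent, and the fiber $\capO^{>n}\circ_\capO X$ of $X\to t_nX$ is connective. Apply Propositions \ref{prop:proTQ} and \ref{prop:Whitehead}.
\end{proof}

\begin{prop}\label{prop:nontame}
Let $V$ be the free $\capO[1]$-module of countably infinite rank. If $\capO$ is not tame, then $UV$ is not homotopy complete.
\end{prop}

\subsection{Comparing adic algebras with $\K$-coalgebras}
The last step of the next proof filters a cosimplicial resolution by the completion tower. This device comes from Arone-Kankaanrinta \cite{AK} and Ching-Harper \cite{CH_nil}.

\begin{proof}[Proof of Theorem \ref{MainTheorem}(b)]
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:convergence} and Proposition \ref{prop:nontame}.

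The $\infty$-category $\Adic_\capO$ is a limit of presentable $\infty$-categories along left adjoints. Hence it is presentable, and its colimits are formed levelwise. The functor $u\colon\Adic_\capO\to\Alg_J^\cn$, $X_\bullet\mapsto X_1$, therefore has a right adjoint $U'$. It detects equivalences by Proposition \ref{prop:layers}(b). Put $\Lambda X_\bullet:=\holim_nX_n$. By Propositions \ref{prop:layers}(b) and \ref{prop:tower}, $\Lambda$ takes values in $\Alg_\capO^\cn$ and detects equivalences. It is right adjoint to $t$, since
\[
  \Map(tX,X_\bullet)\simeq\holim_n\Map_{\tau_n\capO}(t_nX,X_n)\simeq\holim_n\Map_\capO(X,X_n).
\]
The unit of $(t,\Lambda)$ is homotopy completion. As $ut=Q$, we have $\Lambda U'\simeq U$.

If (iii) holds, then the units of $(t,\Lambda)$ and $(\Qbar,P)$ agree on connective algebras. Trivial algebras are $\TQ$-complete, so (ii) holds.

Now assume (ii), and put $\K':=uU'$. The functor $u$ lifts to $\bar u\colon\Adic_\capO\to\coAlg_{\K'}$. The lift $\bar ut$ of $Q$ is classified by a map $\K\to\K'$ of comonads on $\Alg_J^\cn$, by the dual of \cite[Section 4.7.3]{HA}. Its underlying natural transformation is $u$ applied to the counit
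\[
  \varepsilon\colon t\Lambda U'V\longrightarrow U'V.
\]
The map $\Lambda\varepsilon$ is left inverse to the homotopy completion map of $\Lambda U'V\simeq UV$. By (ii) it is an equivalence, and hence so is $\varepsilon$. Thus $\K\simeq\K'$, and we obtain a functor $\bar u\colon\Adic_\capO\to\coAlg_\K^\cn$ with $\bar ut\simeq\Qbar$.

Since $\Adic_\capO$ has limits, $\bar u$ has a right adjoint $P'$, and $\Lambda P'\simeq P$. By part (a), $P'$ detects equivalences. To prove that $\bar u$ is an equivalence it therefore suffices to show that the unit of $(\bar u,P')$ is an equivalence. This means that for each adic algebra $X_\bullet$ the coaugmented cosimplicial object
\[
  Z:=\bigl(X_\bullet\to U'uX_\bullet\rightrightarrows(U'u)^2X_\bullet\ \cdots\bigr)
\]
is a limit diagram. Let $Z_n$ be its $n$-th level. The diagram $Z_1=uZ$ is split, so $\capO[n]\circ_JZ_1$ is split for each $n$. By Proposition \ref{prop:layers}(b) and induction, each $Z_n$ is a limit diagram in $\Alg_J$. Hence $\Lambda Z$ is a limit diagram of $\capO$-algebras, all of whose terms are connective. The functor $\Lambda\colon\Adic_\capO\to\Alg_\capO^\cn$ preserves limits and detects equivalences, so $Z$ is a limit diagram. This proves (iii).

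The final assertions follow from $\Lambda P'\simeq P$ and $t_nFV\simeq\bigvee_{r\leq n}\capO[r]\circ_JV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
By Theorem \ref{MainTheorem}(b), the two completions agree on connective algebras. Part (a) then follows from Theorems \ref{thm:convergence} and \ref{thm:characterization}(b).

For (b), suppose that $X\simeq\holim_nt_nX$. The groups $\pi_kt_nX$ are countable. By Gray \cite{Gray}, $\lim^1$ of a tower of countable abelian groups is either zero or uncountable. The Milnor sequence therefore gives $\pi_kX\cong\lim_n\pi_kt_nX$. With the limit topology this is a countable, completely metrizable group, so it is discrete by the Baire category theorem. Thus $\pi_kX$ embeds in some $\pi_kt_nX$, and $\mm^n\pi_kX=0$.
\end{proof}

\section{Composition products and connectivity estimates}\label{sec:estimates}

In this section we prove Propositions \ref{prop:layers}, \ref{prop:tower}, and \ref{prop:coface}. We refer to Harper-Hess \cite{HH} and Kuhn-Pereira \cite{KP} for derived composition products. All symmetric sequences are trivial in arity $0$.

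Let $M$ be a right $\capO$-module, and let $N$ be a left $\capO$-module or an $\capO$-algebra. Then $M\circ_\capO N$ is the realization of $M\circ\capO^{\circ\bullet}\circ N$. This product is associative. It preserves colimits and fiber sequences in $M$, and realizations in $N$. We write $M^{>m}$ for the submodule of $M$ in arities greater than $m$. We regard $M[r]$ as a right $J$-module concentrated in arity $r$, so that
\[
  M\circ_JV\simeq\bigvee_{r\geq1}M[r]\circ_JV,\qquad
  M[r]\circ_JV\simeq M[r]\wedge_{\capO[1]\wr\Sigma_r}V^{\wedge r}.
\]
Like everything in this paragraph, the next proposition also applies with $J$ or $\tau_n\capO$ in place of $\capO$.

\begin{prop}\label{prop:basic}
Let $M$ be a right $\capO$-module and let $k,l\geq0$.
\begin{itemize}
\item[(a)] Suppose that $M$ is $k$-connective. If $f$ is a map of connective left modules or algebras with $l$-connective cofiber, then $M\circ_\capO f$ is a map of $k$-connective objects with $(k+l)$-connective cofiber.
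\item[(b)] For a left module $N$, the spectrum $(M\circ_\capO N)[r]$ depends only on the arities at most $r$ of $M$ and $N$.
\item[(c)] If $M$ is concentrated in arities at least $r$, then the fiber of $M\to M\circ_\capO J$ is concentrated in arities at least $r+1$.
\end{itemize}
\end{prop}

\begin{proof}
It suffices to argue in each simplicial degree. For $f\colon N\to N'$, the cofiber of $f^{\wedge r}$ is a finite extension of the objects $N'^{\wedge(i-1)}\wedge\cof(f)\wedge N^{\wedge(r-i)}$, so it is $l$-connective. Each $M\circ\capO^{\circ s}$ is $k$-connective, and (a) follows. Part (b) is read off from the formula for the composition product. In (c), the map is $M\circ_\capO\capO\to M\circ_\capO J$. Both sides vanish below arity $r$, and in arity $r$ they involve only $M[r]$ and $\capO[1]=J[1]$.
\end{proof}

We use two standard descriptions from \cite[Section 2]{CH}. For a cosimplicial object $Z$, the fiber of $\Tot_nZ\to\Tot_{n-1}Z$ is $\Omega^n$ of the total fiber of the $n$-cube of codegeneracies. If $Z$ is coaugmented, then the fiber of $Z^{-1}\to\Tot_nZ$ is the total fiber of the $(n+1)$-cube of cofaces.

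\begin{proof}[Proof of Proposition \ref{prop:layers}]
The bar construction defining $B$ is concentrated in arity $1$ in simplicial degree $0$. Hence $B[r]$ is $1$-connective for $r\geq2$. The counit of $\K$ is induced by a map $B\to J$ that is an equivalence in arity $1$, so this map has $2$-connective cofiber. For a $J$-bimodule $M$, put $\Psi(M):=\fib(M\circ_JB\to M)$. By Proposition \ref{prop:basic}(a), $\Psi$ raises connectivity by one.

The codegeneracy cube of $C(Y)$ has vertices $A_1\circ_J\cdots\circ_JA_n\circ_JY$ with $A_i\in\{B,J\}$, and its edges are induced by $B\to J$. Take fibers in the directions $A_1,\dots,A_n$, in that order. Since $\circ_J$ is exact in its left variable, the total fiber is $\Psi^n(J)\circ_JY$. Thus $L^n:=\Omega^n\Psi^n(J)$ is connective and satisfies (a).

For (b), apply $(-)\circ_{\tau_n\capO}X_n$ to the fiber sequence $\capO[n]\to\tau_n\capO\to\tau_{n-1}\capO$, as in \cite[4.21]{HH}. The right action on $\capO[n]$ factors through $J$, so the first term becomes $\capO[n]\circ_J(J\circ_{\tau_n\capO}X_n)\simeq\capO[n]\circ_JX_1$.
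\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coface}]
The coface cube has vertices $A_0\circ_\capO\cdots\circ_\capO A_n\circ_\capO X$ with $A_i\in\{\capO,J\}$. Put $\Phi(M):=\fib(M\to M\circ_\capO J)$. As above, the total fiber is $\Phi^{n+1}(\capO)\circ_\capO X$. The map $\capO\to J$ has $1$-connective cofiber. By Proposition \ref{prop:basic}, $\Phi$ preserves connective modules and raises the lowest arity. Take $\Phi_n:=\Phi^{n+1}(\capO)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $\{E_n\}$ be a tower of spectra such that $E_0$ and all the fibers of $E_n\to E_{n-1}$ are $k$-connective. Then each $E_n$ is $k$-connective and $\{\pi_kE_n\}$ is a tower of surjections. The Milnor sequence shows that
\begin{equation}\label{eq:Milnor}
  \holim_nE_n\text{ is $k$-connective, and }\pi_k\holim_nE_n\to\pi_kE_0\text{ is surjective.}
\end{equation}
Part (a) is the case $k=0$.

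For (b), let $E_n:=\cof(G_nf)$, so that $\holim_nE_n\simeq\cof(Gf)$. If $E_0$ is $k$-connective, then so are the layers $\cof(L^n\circ_JG_0f)$, by Proposition \ref{prop:basic}(a). Hence $\cof(Gf)$ is $k$-connective. Conversely, suppose that $\cof(Gf)$ is $k$-connective. We know that $E_0$ is connective. If it is $j$-connective for some $0\leq j<k$, then \eqref{eq:Milnor} shows that $\pi_jE_0$ is a quotient of $\pi_j\cof(Gf)=0$. By induction $E_0$ is $k$-connective.

For (c), let $Z_\bullet$ be a simplicial object of $\mathsf{Z}$. Each $G_n$ preserves realizations, by induction on $n$, so $G|Z_\bullet|\simeq\holim_n|G_nZ_\bullet|$. The $m$-skeleton $\mathrm{sk}_m$ of a realization is a finite colimit, so it commutes with limits of spectra. For a simplicial connective spectrum, the map from the $m$-skeleton to the realization has $(m+1)$-connective cofiber. The limit of a tower loses at most one degree of connectivity. Hence the maps from $\mathrm{sk}_mGZ_\bullet$ to $|GZ_\bullet|$ and to $G|Z_\bullet|$ both have $m$-connective cofiber. Since $m$ is arbitrary, $|GZ_\bullet|\to G|Z_\bullet|$ is an equivalence.
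\end{proof}

\section{Homotopical analysis of the completion tower}\label{sec:completion}

In this section we prove Propositions \ref{prop:proTQ}, \ref{prop:Whitehead}, and \ref{prop:nontame}. Pro-zero towers are closed under subobjects, quotients, and extensions. So if two terms in a fiber sequence of towers are pro-null, then so is the third.

\begin{prop}\label{prop:smash}
Let $\{A_n\}$ be a tower of connective ring spectra, and let $\{M_n\}$ and $\{N_n\}$ be towers of connective right and left modules over it. If one of these two towers is pro-null, then so is $\{M_n\wedge_{A_n}N_n\}$.
\end{prop}

\begin{proof}
Use the first quadrant spectral sequence with $E^2_{p,q}=\mathrm{Tor}^{\pi_*A_n}_{p,q}(\pi_*M_n,\pi_*N_n)$. This group depends functorially on the truncations of $\pi_*M_n$ and $\pi_*N_n$ to degrees at most $q$. Hence it is pro-zero as $n$ varies. Only finitely many such groups contribute to each total degree.
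\end{proof}

\subsection{$\TQ$-homology of towers}
We need the familiar filtration of the bar construction by arity, in the following form.

\begin{prop}\label{prop:filtration}
The right $\capO$-module $J$ is the colimit of a sequence $*=\Gamma_0\to\Gamma_1\to\cdots$ with $\cof(\Gamma_{r-1}\to\Gamma_r)\simeq B[r]\circ_J\capO$.
\end{prop}

\begin{proof}
Put $M_1:=J$ and $M_{r+1}:=\cof(M_r[r]\circ_J\capO\to M_r)$. By induction $M_r$ is concentrated in arities at least $r$, so the colimit of the $M_r$ is trivial. Applying $(-)\circ_\capO J$ gives cofiber sequences $M_r[r]\to M_r\circ_\capO J\to M_{r+1}\circ_\capO J$. Hence $B=M_1\circ_\capO J\to M_r\circ_\capO J$ is an equivalence in arities at least $r$. By Proposition \ref{prop:basic}(c), $M_r[r]\simeq B[r]$. Take $\Gamma_r:=\fib(J\to M_{r+1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proTQ}]
The cofiber of $QX\to Qt_nX$ is $W_n\circ_\capO X$, where
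\[
  W_n:=\cof(J\circ_\capO\capO\to J\circ_\capO\tau_n\capO).
\]
This right $\capO$-module is concentrated in arities greater than $n$, by Proposition \ref{prop:basic}(b). For $s\geq2$, Proposition \ref{prop:filtration} shows that $W_n[s]$ is a finite extension of the spectra $(B[r]\circ_J\tau_n\capO)[s]$ with $s/n\leq r\leq s$. Since $\capO$ is tame, the connectivity of $W_n[s]$ tends to infinity with $s$.

Fix $n$ and $k$, and choose $m\geq n$ so that $W_n^{>m}$ is $(k+1)$-connective. The map $W_m\to W_n$ factors through $W_n^{>m}$. Therefore $W_m\circ_\capO X\to W_n\circ_\capO X$ factors through a $(k+1)$-connective spectrum, and it is zero on $\pi_k$.
\end{proof}

\begin{prop}\label{prop:Qpro}
If $\capO$ is tame, then $Q$ preserves pro-equivalences between towers of connective $\capO$-algebras.
\end{prop}

\begin{proof}
Let $\{f_n\}$ be such a pro-equivalence. Filtering as in the proof of Proposition \ref{prop:basic} and using Proposition \ref{prop:smash}, we see that $\{\cof(f_n^{\wedge r})\}$ is pro-null for each $r$. By Proposition \ref{prop:smash} again, so is $\{\cof(B[r]\circ_Jf_n)\}$. Hence $\{\Gamma_r\circ_\capO f_n\}$ is a pro-equivalence for each $r$. By tameness, the connectivity of $\cof(\Gamma_r\to J)$ tends to infinity with $r$. So, for fixed $k$ and large $r$, the functors $\pi_k(\Gamma_r\circ_\capO-)$ and $\pi_kQ$ agree on connective algebras, and the same holds for cofibers of maps.
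\end{proof}

\subsection{A Whitehead theorem for towers}
A multiplication operator of $X$ (Definition \ref{defn:nilpotent}) is induced by a self-map of the underlying $\capR$-module. This self-map is defined on every algebra under $X$, naturally in that algebra. Hence the operators act on the homotopy groups of the fiber of any map of algebras under $X$, compatibly with long exact sequences.

\begin{prop}\label{prop:Hurewicz}
Let $f\colon X\to X'$ be a map of connective $\capO$-algebras whose fiber $E$ is $k$-connective, where $k\geq0$. There is a natural isomorphism
\[
  \pi_k\fib(Qf)\cong\pi_kE/\mm\pi_kE.
\]
\end{prop}

\begin{proof}
Let $\OO$ be the monad $\capO\circ_J(-)$ on $\Alg_J$. Applying $Q$ to the free resolution of $X$ gives $QX\simeq|\OO^\bullet X|$. The two face maps $\OO X\to X$ are the action and the projection onto arity $1$. Each $\fib(\OO^sf)$ is $k$-connective by Proposition \ref{prop:basic}(a). Hence $\pi_k\fib(Qf)$ is the cokernel of the action map
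\[
  \bigoplus_{r\geq2}\pi_k\fib(\capO[r]\circ_Jf)\longrightarrow\pi_kE.
\]
The fiber of $f^{\wedge r}$ has a finite filtration with quotients $X'^{\wedge(i-1)}\wedge E\wedge X^{\wedge(r-i)}$, and $\pi_0X\to\pi_0X'$ is surjective. So its $k$-th homotopy group is generated by products of one class in $\pi_kE$ and $r-1$ classes in $\pi_0X$. The symmetric group lets us put the class in $\pi_kE$ first. The image of the action map is therefore $\mm\pi_kE$.
\end{proof}

Write $E\langle k\rangle$ for the $k$-connective cover of $E$. We will use the Moore-Postnikov factorization of a map of algebras.

\begin{prop}\label{prop:MP}
Let $k\geq0$. A map $X\to X''$ of connective $\capO$-algebras with fiber $E$ factors naturally through a connective $\capO$-algebra $X'$, in such a way that $X\to X'$ has fiber $E\langle k\rangle$ and $X'\to X''$ has fiber $E/E\langle k\rangle$.
\end{prop}

\begin{proof}
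For connective $\capR$-modules, take $X':=X/E\langle k\rangle$. Maps with $k$-connective fiber are left orthogonal to maps whose fiber has no homotopy in degrees at least $k$. Hence $(X\to X'')\mapsto(X'\to X'')$ is a localization of the arrow category of connective $\capR$-modules. Maps with $k$-connective fiber are closed under smashing with connective modules, so this localization is compatible with the objectwise smash product. By \cite[2.2.1.9]{HA} it is lax symmetric monoidal, and its unit is monoidal. It fixes identity arrows, in particular those of the $\capO[r]$. It therefore takes maps of $\capO$-algebras to maps of $\capO$-algebras.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Whitehead}]
The fibers $E_n$ of $X\to X_n$ are connective. We show by induction on $k\geq0$ that $\{\pi_kE_n\}$ is pro-zero. Assume this in degrees below $k$, and factor $X\to X'_n\to X_n$ as in Proposition \ref{prop:MP}. Then $\{X'_n\}\to\{X_n\}$ is a pro-equivalence. By Proposition \ref{prop:Qpro} and the hypothesis, $QX\to\{QX'_n\}$ is a pro-equivalence. By Proposition \ref{prop:Hurewicz}, the tower $\{\pi_kE_n/\mm\pi_kE_n\}$ is pro-zero.

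Thus for each $n$ the image of some $\pi_kE_m\to\pi_kE_n$ lies in $\mm\pi_kE_n$. The maps in the tower commute with the operators. By iterating, for any given $j$ we can make the image lie in $\mm^j\pi_kE_n$. Finally, there is an exact sequence $\pi_{k+1}X_n\to\pi_kE_n\to\pi_kX$, and both $X_n$ and $X$ are nilpotent. Hence $\mm^j\pi_kE_n=0$ for large $j$.
\end{proof}

\subsection{Operads that are not tame}

\begin{prop}\label{prop:lim1}
For each $r\geq1$, let $\{H_{n,r}\}_n$ be a tower of abelian groups with $H_{n,r}=0$ for all large $n$. Put $H_n:=\bigoplus_rH_{n,r}$. If $\lim^1_nH_n=0$, then $\{H_n\}$ is pro-zero.
\end{prop}

\begin{proof}
Suppose that there is an $m$ such that $H_n\to H_m$ is nonzero for all $n\geq m$. Choose $m\leq n_1<n_2<\cdots$, distinct indices $r_i$, and elements $h_i\in H_{n_i,r_i}$ with nonzero image in $H_m$. Put $a_{n_i}:=h_i$, and $a_n:=0$ for all other $n$. Since $\lim^1$ vanishes, there are $b_n\in H_n$ with $b_n-p(b_{n+1})=a_n$, where $p$ is the map in the tower. Sum these equations over $n\geq m$ in the component $r_i$. We find that the $r_i$-component of $b_m$ is the image of $h_i$. So $b_m$ has infinitely many nonzero components, which is impossible.
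\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nontame}]
Let $q$ be the least integer such that $\pi_qB[r]\neq0$ for infinitely many $r$. Choose $r_0$ so that $B[r]$ is $q$-connective for $r\geq r_0$. Put $S_n:=\tau_n\capO\circ_\capO J$. Then $t_nUV\simeq S_n\circ_JV$, we have $S_1=B$, and $S_n[r]\simeq *$ for $2\leq r\leq n$.

The fiber of $S_n\to B$ is a finite extension of the sequences $\capO[j]\circ_JB$ with $2\leq j\leq n$. In an arity $r\geq nr_0$, every term of such a sequence has a smash factor $B[s]$ with $s\geq r_0$, and so is $q$-connective. Hence $\pi_qS_n[r]\to\pi_qB[r]$ is surjective for $r\geq nr_0$. The tower $H_n:=\bigoplus_{r\geq2}\pi_qS_n[r]$ is therefore not pro-zero. By Proposition \ref{prop:lim1}, $\lim^1_nH_n\neq0$.

A choice of $r$ distinct basis elements of $V$ gives a summand of $V^{\wedge r}$ that is free of rank one over $\capO[1]\wr\Sigma_r$. Thus $\{H_n\}$ is a retract of $\{\pi_qt_nUV\}$. By the Milnor sequence, $\holim_nt_nUV\to t_1UV$ is not injective on $\pi_{q-1}$. On the other hand, $UV\to t_1UV=U\K V$ has a retraction. So $UV\to\holim_nt_nUV$ is not an equivalence.
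\end{proof}

\section{Koszul duality for $\EE_d$ ring spectra}\label{sec:Ed}

In this section we prove Theorem \ref{thm:Ed}.

\begin{prop}\label{prop:Ed_tame}
For the non-unital $\EE_d$ operad, $1\leq d\leq\infty$, the spectrum $B[r]$ is $(r-1)$-connective. In particular, this operad is tame.
\end{prop}

\begin{proof}
Let $d$ be finite. By Ching-Salvatore \cite{CS}, $B[r]$ is the smash product of $\capR$ with the Spanier-Whitehead dual of $\Sigma^{-d(r-1)}\Sigma^\infty_+\EE_d(r)$. The configuration space $\EE_d(r)$ has the homotopy type of a finite complex of dimension $(d-1)(r-1)$, which gives the estimate. The case $d=\infty$ follows by passing to the colimit.
\end{proof}

From now on $2\leq d\leq\infty$. A non-unital algebra $X$ determines an augmented $\EE_d$ algebra $A=\capR\vee X$, and $\pi_*A$ is graded commutative. Let $bX$ be the augmentation ideal of $\capR\wedge_A\capR$. This is a non-unital $\EE_{d-1}$ algebra, and it is $1$-connective when $X$ is connective. There is a natural equivalence
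\begin{equation}\label{eq:bar}
  Q(bX)\simeq\Sigma QX,
\end{equation}
where the left side is $\TQ$-homology of $\EE_{d-1}$ algebras. For finite $d$, this follows from the theorem of Basterra-Mandell \cite{BasM} that $\Sigma^dQX$ is the reduced $d$-fold bar construction. For $d=\infty$, it holds because $bX$ is the suspension of $X$ in $\Alg_\capO$.

Let $I$ be a finitely generated ideal of a commutative ring $S$. An $S$-module $M$ is \emph{derived $I$-complete} if $\mathrm{Ext}^*_S(S[1/x],M)=0$ for all $x\in I$. These modules are closed under kernels, cokernels, extensions, and products, and they include the modules killed by a power of $I$. A derived $I$-complete module with $M=IM$ is zero. See \cite[Tag 091N]{Stacks} for these facts.

\begin{prop}\label{prop:Nakayama}
Let $\{A_n\}$ be a tower of connective augmented associative $\capR$-algebras, and let $I_n$ be the augmentation ideal of $\pi_0A_n$. Let $\{N_n\}$ be a tower of connective left modules such that each $\pi_kN_n$ is killed by a power of $I_n$. If $\{\capR\wedge_{A_n}N_n\}$ is pro-null, then so is $\{N_n\}$. The same holds for right modules.
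\end{prop}

\begin{proof}
Assume inductively that $\{N_n/N_n\langle k\rangle\}$ is pro-null. By Proposition \ref{prop:smash} and the hypothesis, $\{\capR\wedge_{A_n}N_n\langle k\rangle\}$ is pro-null. Taking $\pi_k$ shows that $\{\pi_kN_n/I_n\pi_kN_n\}$ is pro-zero. By iterating, for each $n$ and $j$ the image of some $\pi_kN_m\to\pi_kN_n$ lies in $I_n^j\pi_kN_n$. This group is zero for large $j$.
\end{proof}

\begin{prop}\label{prop:Ed_complete}
An algebra $X$ as in Theorem \ref{thm:Ed}(i) is $\TQ$-complete.
\end{prop}

\begin{proof}
Put $A_n:=\capR\vee t_nX$ and $D_n:=\fib(A\to A_n)$, a connective $A$-bimodule. By Theorem \ref{MainTheorem}(b), it suffices to show that $D:=\holim_nD_n$ is trivial.

By Proposition \ref{prop:proTQ} and \eqref{eq:bar}, the map $bX\to\{bt_nX\}$ is a pro-equivalence on $\TQ$-homology. These $\EE_{d-1}$ algebras are $1$-connective. By Proposition \ref{prop:Whitehead}, the map $\capR\wedge_A\capR\to\{\capR\wedge_{A_n}\capR\}$ is a pro-equivalence.

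Consider the connective right $A_n$-modules $N_n:=\fib(\capR\wedge_AA_n\to\capR)$. We have just shown that $\{N_n\wedge_{A_n}\capR\}$ is pro-null. The ideals $\pi_0t_nX$ are nilpotent, so $\{N_n\}$ is pro-null by Proposition \ref{prop:Nakayama}. The map $\capR\simeq\capR\wedge_AA\to\capR\wedge_AA_n$ is a section of the map defining $N_n$. Hence $\{\capR\wedge_AD_n\}\simeq\{\Sigma^{-1}N_n\}$ is pro-null.

Let $x_1,\dots,x_s$ generate $I$. Since $d\geq2$, left $A$-modules form a monoidal $\infty$-category with unit $A$. So each $x_i$ acts by a module map on every left $A$-module. Let $\kappa$ be the Koszul module obtained from $A$ by taking the cofibers of $x_1,\dots,x_s$ in succession. It is a finite connective left $A$-module with $\pi_0\kappa=\pi_0A/I$. The long exact sequences show that $x_i^{2^s}$ kills $\pi_*\kappa$, and hence that a power of $I$ does.

The left $A$-module $D_n\wedge_A\kappa$ is the fiber of $\kappa\to A_n\wedge_A\kappa$, so its homotopy groups are killed by a power of $I$. The tower $\{\capR\wedge_AD_n\wedge_A\kappa\}$ is pro-null by Proposition \ref{prop:smash}. Proposition \ref{prop:Nakayama}, applied to the constant tower $A$, shows that $\{D_n\wedge_A\kappa\}$ is pro-null. Since $\kappa$ is finite, $D\wedge_A\kappa\simeq *$.

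The right $A$-module $D\simeq\fib(A\to\holim_nA_n)$ is bounded below. Its homotopy groups are derived $I$-complete, by the hypothesis on $X$ and the Milnor sequence. If $M$ were its lowest nonzero homotopy group, then $D\wedge_A\kappa\simeq *$ would give $M=MI$, and so $M=0$. Therefore $D\simeq *$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ed}]
Let $X$ be as in (i). The unit at $X$ is an equivalence by Proposition \ref{prop:Ed_complete}. By Proposition \ref{prop:Hurewicz}, applied to $X\to *$, we have $\pi_0QX\cong I/I^2$. This is finitely generated over $\pi_0\capR$.

Let $Y$ be as in (ii), and put $X:=PY$. By Proposition \ref{prop:tower}(a), we can lift generators of $\pi_0Y$ to elements $x_1,\dots,x_s$ of $\pi_0X$. Let $V$ be the free $\capR$-module of rank $s$. The $x_i$ define a map $FV\to PY$ whose adjoint $g\colon\Qbar FV\to Y$ is surjective on $\pi_0$. By Proposition \ref{prop:tower}(b), $Pg\colon\widehat\OO V\to X$ is surjective on $\pi_0$. By Theorem \ref{MainTheorem}(b),
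\[
  \pi_0(\capR\vee\widehat\OO V)\cong\lim_n\pi_0(\capR\vee t_nFV)\cong(\pi_0\capR)[[x_1,\dots,x_s]].
\]
Hence the $x_i$ generate the ideal $I=\pi_0X$. Moreover $X\simeq\holim_nX_n$ for an adic algebra $X_\bullet$, and $I^n$ kills $\pi_*X_n$. By the Milnor sequence, each $\pi_kX$ is derived $I$-complete. So $X$ is as in (i). The counit at $Y$ is an equivalence by Proposition \ref{prop:Ed_complete} and Theorem \ref{thm:characterization}(b).
\end{proof}

\section{Two counterexamples}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. We work over a field $\Bbbk$ and use chain complexes as models for modules.

\subsection{A coalgebra that does not come from algebras}
Let $\capO$ be the non-unital associative operad. Then $\Sigma QX$ is the classical reduced bar construction of $X$. Its linear dual $X^!:=(\Sigma QX)^\vee$ is naturally a non-unital associative algebra. For a $\K$-coalgebra $Y$, define an algebra by
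\[
  \DD Y:=|C(Y)^!|.
\]
The resolution $Y\to QC(Y)$ is split, so the underlying module of $\DD Y$ is $(\Sigma Y)^\vee$. It follows that $\DD$ takes colimits to limits, and that the natural map $\DD\Qbar X\to X^!$ is an equivalence.

The same constructions apply to modules with an additional $\mathbb{Z}$-grading by weight, using graded duals. To a class of degree $i$ and weight $w$, assign the number $\nu:=2i+w$. Let $\mathsf{G}^+$ (resp.\ $\mathsf{G}^-$) consist of the graded modules whose homotopy is concentrated in $\nu\geq1$ (resp.\ $\nu\leq-1$) and has finite total dimension for each value of $\nu$.

\begin{prop}\label{prop:dual}
Every graded $\capO$-algebra whose underlying module lies in $\mathsf{G}^-$ is equivalent to $\DD Y$ for some graded $\K$-coalgebra $Y$.
\end{prop}

\begin{proof}
Both $\mathsf{G}^+$ and $\mathsf{G}^-$ are closed under $W\mapsto\bigoplus_{r\geq1}W^{\otimes r}$. Duality is an anti-equivalence between them that commutes with this functor. This functor underlies both the free algebra monad and the comonad $\Sigma\K\Sigma^{-1}$. Hence the algebras in the statement are monadic over $\mathsf{G}^-$. So is the opposite of the $\infty$-category of coalgebras $Y$ with $\Sigma Y\in\mathsf{G}^+$, by way of $Y\mapsto(\Sigma Y)^\vee$.

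The functor $\DD$ maps the second of these to the first, over $\mathsf{G}^-$. The free object on $W$ in its source is the cofree coalgebra $\Qbar U\Sigma^{-1}W^\vee$. Its image $(U\Sigma^{-1}W^\vee)^!$ is the dual of the tensor coalgebra on $W^\vee$, which is the free algebra on $W$. So $\DD$ is an equivalence between the two, by \cite[4.7.3.16]{HA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Consider the free algebra $\Bbbk\langle\alpha,\beta\rangle$, where $\alpha$ has degree $-1$ and weight $1$, and $\beta$ has degree $0$ and weight $-1$. Define a derivation by
\[
  \partial\alpha=\alpha\beta\alpha,\qquad\partial\beta=0.
\]
Then $\partial^2\alpha=\alpha\beta\alpha\beta\alpha-\alpha\beta\alpha\beta\alpha=0$. This algebra is finite-dimensional in each bidegree, so it is dual to the bar construction of a graded $A_\infty$ algebra $A$. The algebra $A$ has a basis $a,b$, where $a$ has degree $0$ and weight $-1$, and $b$ has degree $-1$ and weight $1$. Its only nonzero operation on basis elements is $m_3(a,b,a)=\pm a$. Both basis elements have $\nu=-1$. By Proposition \ref{prop:dual}, $A\simeq\DD Y$ for a graded $\K$-coalgebra $Y$.

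Now forget the weights. This functor is symmetric monoidal and preserves colimits, so it commutes with $Q$, $U$, and $C$. In particular, $Y$ becomes an ungraded $\K$-coalgebra, with underlying module $\Sigma^{-1}\Bbbk\vee\Bbbk$. The inclusion of the graded dual into the full dual gives a map of ungraded algebras $A\to\DD Y$. It is an equivalence because $Y$ is finite-dimensional.

Call an algebra \emph{$\TQ$-local} if mapping into it takes $Q$-equivalences to equivalences. Trivial algebras are $\TQ$-local, and $\TQ$-local algebras are closed under limits. The algebra $(FV)^!$ is trivial, since $\Sigma V$ is a quasi-isomorphic subcoalgebra of the bar construction of $FV$ with zero coproduct. Every algebra is a colimit of free algebras. Hence $\DD$ takes the closure under colimits of the coalgebras $\Qbar X$ to $\TQ$-local algebras. It remains to show that $A$ is not $\TQ$-local.

Let $A\to A'$ be the quotient by $a$. On duals of bar constructions it induces the inclusion $\Bbbk[\beta]\subset\Bbbk\langle\alpha,\beta\rangle$. Put $u_j:=\alpha(\beta\alpha)^j$ for $j\geq0$. Then $\partial u_j=u_{j+1}$ for even $j$, and $\partial u_j=0$ for odd $j$. So the $u_j$ span an acyclic complex. Every word containing $\alpha$ is uniquely of the form
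\[
  \beta^{i_0}u_{j_1}\beta^{i_1}\cdots u_{j_s}\beta^{i_s},
  \qquad s\geq1,\quad i_1,\dots,i_{s-1}\neq1.
\]
Therefore $\Bbbk\langle\alpha,\beta\rangle/\Bbbk[\beta]$ is a direct sum of positive tensor powers of this acyclic complex. Thus $A\to A'$ is a $Q$-equivalence. If $A$ were $\TQ$-local, then its identity map would factor through $A'$. This is impossible, as $\pi_*A$ has dimension $2$ and $\pi_*A'$ has dimension $1$.
\end{proof}

\subsection{A nilpotent algebra that is not $\TQ$-complete}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\capO$ be the operad whose algebras have one multilinear operation $e_r$ of each arity $r\geq2$, with no symmetries or relations. Let $N$ have basis $x,y$, with $e_2(x,x)=y$ and all other operations on basis elements zero. This is a $\tau_2\capO$-algebra. Suppose that it is $\TQ$-complete.

Write $T_nX:=\Tot_nC(\Qbar X)$. Give $x$ weight $1$ and $y$ weight $2$. The tower of fibers of $N\to T_nN$ splits as a direct sum over weights. By Proposition \ref{prop:coface}, its $n$-th term vanishes in weights below $n+2$. Its homotopy limit is trivial by assumption, so all its $\lim^1$ groups vanish. By Proposition \ref{prop:lim1}, $N\to\{T_nN\}$ is a pro-equivalence. The same argument applies to the $\TQ$-complete algebra $U\Sigma\Bbbk$, placed in weight $1$.

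Let $N'$ have basis $x,y,z$, with
\[
  e_2(x,x)=y,\qquad e_r(y,\dots,y)=z\quad(r\geq2),
\]
and all other operations on basis elements zero. Adjoin to $N'$ an element $z'$ of degree $1$ with $\partial z'=z$, on which all operations vanish. The result is quasi-isomorphic to $N$, and it maps onto $U\Sigma\Bbbk$ with kernel $N'$. So there is a fiber sequence $N'\to N\to U\Sigma\Bbbk$ of $\capO$-algebras.

It follows that $N'\to\{\fib(T_nN\to T_nU\Sigma\Bbbk)\}$ is a pro-equivalence. In particular, it is injective on $\pi_0$ for large $n$. It factors through $T_nN'$, so $z$ has nonzero image in $\pi_0T_nN'$ for large $n$.

On the other hand, $y=e_2(x,x)$ maps to zero in the trivial algebra $T_0N'$. So its image in $\pi_0\holim_\Delta C(\Qbar N')$ has cosimplicial filtration at least $1$. The operations on a totalization are given by the Alexander-Whitney formula, which adds cosimplicial degrees. Hence $z=e_{n+2}(y,\dots,y)$ has filtration at least $n+2$, and it maps to zero in $\pi_0T_nN'$ for every $n$. This is a contradiction.
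\end{proof}

\end{document}
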